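\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Hf}{H_{\rm f}}
\newcommand{\yc}{y_{\rm c}}
\newcommand{\We}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tRe}{Re}
\DeclareMathOperator{\tIm}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\LARGE\bf The energy gap law for non-radiative decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The exponentially small coupling which survives the adiabatic limit
lets an excited molecule convert its electronic energy into
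vibrations. The rate is commonly described by the energy gap law of
Englman and Jortner, which is derived from the golden rule. For two
electronic levels coupled linearly to a continuum of vibrations in a
bounded band, we prove that the excited state decays exponentially
under the full Schr\"odinger evolution, and we determine the logarithm
of the rate up to $o(\Delta)$, where $\Delta$ is the gap. The coupling
is not assumed to be weak, and the estimates are uniform in the
Born--Oppenheimer limit. If the highest vibration only displaces the
levels, the result confirms the exponent of Englman and Jortner. If it
also mixes them, their formula is in general off by a factor
exponential in $\Delta$, whose exponent we compute.
\end{abstract}

\section{Introduction and main result}

An electronically excited molecule or impurity can return to its
ground state without emitting light, by handing its energy to the
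nuclei. Adiabatic perturbation theory forbids this to every order. The
process is driven by the exponentially small remainder, and it is the
physical motivation given by Betz and Teufel \cite{BeTe1} for
computing that remainder in two-level systems with a prescribed time
dependence. The subject of the present paper is the decay itself. The
nuclei are now quantum mechanical, there are infinitely many of them,
and they start in their vibrational ground state.

We consider the linear vibronic coupling, or spin-boson, Hamiltonian
\begin{equation}\label{H}
H=\Delta P_+ +\Hf+\lambda\,\phi(G)\qquad\mbox{on}\qquad
\mathcal H=\C^2\otimes\mathcal F .
\end{equation}
Here $P_\pm$ project onto the standard basis vectors $e_\pm$ of
$\C^2$, and $\mathcal F$ is the bosonic Fock space over
$L^2([m,2];\C^n)$, $0<m<1$, with vacuum $|0\rangle$ and number
operator $N$. Moreover,
\[
\Hf=\sum_{j=1}^n\int\omega\,a_j^*(\omega)a_j(\omega)\,\D\omega,\qquad
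\phi(G)=\sum_{j=1}^n\int G_j(\omega)\otimes
\big(a_j^*(\omega)+a_j(\omega)\big)\,\D\omega ,
\]
with square integrable Hermitian $2\times2$-matrices $G_j(\omega)$.
The operator $H$ is self-adjoint on the domain of $N$. The unit of
energy is the highest frequency that couples to the electrons. We are
interested in the fate of the excited state
\[
\psi_0=e_+\otimes|0\rangle
\]
when the gap is large compared with the phonon frequencies and with
the reorganization energy, which is of order $\lambda^2$. That is, we
study
\begin{equation}\label{regime}
\eta:=\frac{\lambda^2}{\Delta}\to0,\qquad\mbox{uniformly in }\lambda\ge1 .
\end{equation}
This includes the limit $\Delta\to\infty$ at any fixed coupling
$\lambda G$. It also reaches into the Born--Oppenheimer limit. Indeed,
put $\eps=1/\Delta$ and $x=\sqrt{\eps/2\omega}\,(a+a^*)$ for each
mode. Then $\eps H$ consists of the nuclear oscillators
$-\frac{\eps^2}2\partial_x^2+\frac{\omega^2}2x^2$, without their zero
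point energy, and of the electronic Hamiltonian
$P_++\sqrt\eta\sum_j\int\sqrt{2\omega}\,G_jx_j\,\D\omega$. The
Born--Oppenheimer limit is thus $\eps\to0$ at fixed $\eta$.

Let us recall what is expected. The decay requires the emission of
about $\Delta$ phonons or more, so the order of perturbation theory at
which it first occurs diverges. Englman and Jortner \cite{EnJo} kept
the diagonal part of the coupling to all orders and treated the
off-diagonal part by the golden rule. A saddle point evaluation then
gives, up to a prefactor, the {\em energy gap law}
\begin{equation}\label{EJ}
\Gamma\approx\exp\Big(-\frac{\Delta}{\omega_{\rm M}}
\Big(\ln\frac{\Delta}{E_{\rm M}}-1\Big)\Big),
\end{equation}
where $\omega_{\rm M}$ is the highest frequency and $E_{\rm M}$ the
reorganization energy of the modes with that frequency. This is the
standard description of non-radiative rates, see \cite{Ja} for a
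review. The derivation does not show that (\ref{EJ}) describes the
true evolution, since the terms it neglects come with no exponentially
small bound. Already for driven two-level systems, first order
perturbation theory in the adiabatic basis gives a wrong transition
amplitude \cite{Be,BeTe1}.

We make the following assumptions.
\begin{itemize}
\item[(A1)] $G$ has compact support in $(m,1]$ and belongs to the
Sobolev space $H^{1+\theta}(\R)$ for some $0<\theta\le\frac12$.
\item[(A2)] On some interval $[\omega_0,1]$, $\omega_0<1$, we have
$G_j=0$ for $j\ge2$ and $G_1(\omega)=g(\omega)A$. Here $A\ne0$ is a
constant matrix, $g>0$ on $[\omega_0,1)$, and
$g(\omega)^2/(1-\omega)^\alpha\to1$ as $\omega\uparrow1$ for some
$\alpha>1$.
\item[(A3)] $P_+GP_+=0$, and $P_+GP_-$ does not vanish identically.
\end{itemize}
Assumption (A2) holds if the electrons couple to finitely many
molecular coordinates, each broadened into a band, and one of these
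bands extends above the others and ends in such a power law. The first
part of (A3) puts the origin of the nuclear coordinates at the
equilibrium of the upper level. Without the second part there is no
decay. With $0\ln0=0$ and
$\alpha!=\int_0^\infty x^\alpha\e^{-x}\D x$ we define
\begin{equation}\label{beta}
\beta=\ln\frac1\eta+(\alpha+1)\ln\ln\frac1\eta-\ln\alpha!\,,\qquad
\ln\kappa=\frac{\tr\,(|A|\ln|A|)}{\tr|A|}\,.
\end{equation}

\begin{theorem}\label{Main}
Assume {\rm(A1)--(A3)}. There are $\eta_0,c>0$ such that for all
$\lambda\ge1$ and $\Delta\ge\lambda^2/\eta_0$ one can find a unit
vector $\psi\in\mathcal H$, an energy $E_*\in\R$ and a rate $\Gamma>0$
with
\begin{equation}\label{law}
\sup_{t\ge0}\Big|\langle\psi,\e^{-\I tH}\psi\rangle
-\e^{-\I E_*t-\Gamma t/2}\Big|\le\e^{-c\beta\Delta}.
\end{equation}
As $\eta\to0$, uniformly in $\lambda\ge1$, we have
$\|\psi-\psi_0\|\to0$, $E_*=\Delta+\Or(\eta)$ and
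\begin{equation}\label{rate}
\Gamma=\exp\Big(-\Delta\,\big(\beta-1-2\ln\kappa+o(1)\big)\Big).
\end{equation}
\end{theorem}

\begin{remark}
For a band, the saddle point method behind (\ref{EJ}) leads to the
exponent
$\sup_b\big(b\Delta-\lambda^2A_{--}^2\int g^2\omega^{-2}\e^{b\omega}\D\omega\big)$,
provided $A_{--}\ne0$. This is (\ref{rate}) with $|A_{--}|$ in place
of $\kappa$. The double logarithm comes from the band edge. If $A$ is
diagonal, so that the highest mode accepts the energy and lower modes
promote the transition, then $\kappa=|A_{--}|$, and
Theorem~\ref{Main} proves the energy gap law. Otherwise the two rates
differ by the factor $(\kappa/|A_{--}|)^{2\Delta}\e^{o(\Delta)}$. The
discrepancy can go either way. If $A$ has eigenvalues $2$ and $-1$,
then $\kappa=2^{2/3}>1=A_{--}$. If they are $9$ and $-1$, then
$\kappa=9^{9/10}<8=A_{--}$.
\end{remark}

\begin{remark}
In Born--Oppenheimer variables, (\ref{rate}) says the following. Given
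$\delta>0$, fix a sufficiently small $\eta$ and put
$s_\eta=\beta-1-2\ln\kappa$. Then
\[
\e^{-(s_\eta+\delta)/\eps}\le\Gamma\le\e^{-(s_\eta-\delta)/\eps}
\qquad\mbox{for all }0<\eps\le\eta .
\]
\end{remark}

\begin{remark}
We do not determine the prefactor of $\Gamma$, and we do not prove
that $\eps\ln\Gamma$ converges at fixed $\eta$. The regularity in
(A1) is needed in Section~3, and it excludes the square root edge
$\alpha=\frac12$.
\end{remark}

The proof combines an upper and a lower bound on $\Gamma$, which are
obtained by unrelated methods. Section~2 collects estimates in Fock
space, and Section~3 gives a limiting absorption principle with
constants independent of $\Delta$ and $\lambda$. In Section~4 we
construct $\psi$ by truncating the vibrational energy just below
$\Delta$. As in \cite{BeTe1}, the truncation occurs at an order
proportional to $1/\eps$, and the analysis depends on reducing a
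matrix recursion to a scalar one. Here the reduction is achieved by a
shift of the nuclear coordinates after which $A$ has rank one. This
gives the upper bound.

The lower bound is harder, because the many amplitudes for multiphonon
emission could cancel. We test the wave function against coherent
pulses of about $\Delta$ phonons. This turns the Schr\"odinger
equation into that of a slowly driven two-level system, perturbed by
the quantum field. In Section~5 we find a path in complex time which
leads from the upper to the lower level and along which the relevant
solution is dominant. In Section~6 we show that the field cannot
destroy this solution. It follows that the excited state emits such
pulses at a definite rate for as long as it survives, and the energy
available limits how long that can be. Section~7 contains the proofs
of Theorem~\ref{Main} and of the following statement about the
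electronic population.

\begin{corollary}\label{Pop}
In the limit (\ref{regime}),
\[
\sup_{t\ge0}\Big|\,\|P_+\e^{-\I tH}\psi_0\|^2-\e^{-\Gamma t}\Big|\to0 .
\]
\end{corollary}

We now compare with earlier work. For a prescribed time dependence,
exponentially small transitions are understood in great detail
\cite{JKP,Be,BeTe1,BeTe2}. Hagedorn and Joye \cite{HaJo} treat a
quantum nucleus on the line which passes an avoided crossing. For the
decay of a vibrational state, Martinez \cite{Ma} proved exponentially
small upper bounds on resonance widths. Asymptotics and lower bounds
are known for matrix Schr\"odinger operators in finitely many
dimensions whose off-diagonal part is of lower order in the
semiclassical parameter \cite{GrMa1,GrMa2,MaSo}. For systems coupled
to a Bose field, lifetimes have been determined at weak coupling under
the golden rule condition, see e.g.\ \cite{HHH,AFFS,BDFH}, and
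\cite{CJN} treats a vanishing golden rule constant in an abstract
setting. None of these results covers a process whose order diverges
in a model with infinitely many modes. To our knowledge,
Theorem~\ref{Main} is the first proof of the energy gap law for the
full evolution.

Complex crossing points have long been used in heuristic theories of
multiphonon transitions \cite{Me,MeOs}, and the two-level problem of
Section~5 is a modulated complex version of Nikitin's exponential
model \cite{NiUm}. Generating many-particle amplitudes from a complex
classical field is familiar in field theory \cite{Br}. Paths of
dominance are taken from the complex WKB method as used in
\cite{JKP}. Section~3 follows Mourre's method \cite{Mo}, with the
smoothing of \cite{ABG} and the conjugate operator of \cite{DeJa}, and
the weights of Section~4 are of Combes--Thomas type \cite{CoTh}.

\section{Estimates in Fock space}

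Throughout, $\eta$ is sufficiently small. Positive constants $C,c$
depend only on $G$ and $m$ and may change from line to line. The
symbol $o(\cdot)$ refers to (\ref{regime}) and is uniform in all
running variables. By (\ref{beta}),
\begin{equation}\label{eta}
\Delta^{-1}\le\eta=(1+o(1))\,\beta^{\alpha+1}\e^{-\beta}/\alpha!\,.
\end{equation}
In particular $\beta^C\eta^c\to0$, and $\Delta^C=\e^{o(\Delta)}$.

Since $A_{++}=0$, the eigenvalues of $A$ are $\mu_+\ge0$ and
$-\mu_-\le0$. We put $\mu=\mu_++\mu_-$ and $q=\mu_-/\mu\in[0,1]$. Then
\begin{equation}\label{rankone}
A+\mu_-=\mu\Pi,\qquad\Pi_{++}=q,\qquad\kappa=\mu\,q^q(1-q)^{1-q},
\end{equation}
where $\Pi$ is an orthogonal projection of rank one. The matrix $A$ is
diagonal if and only if $q\in\{0,1\}$. We abbreviate
\[
S=\Delta(\beta-1-2\ln\kappa),\qquad Q=1-|\psi_0\rangle\langle\psi_0| .
\]
We also fix $\omega_1\in(\omega_0,1)$ and a smooth function
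$0\le\chi_0\le1$ which vanishes for $\omega\le\omega_0$ and equals $1$
for $\omega\ge\omega_1$.

For scalar or matrix valued $F$, let
$a^*(F)=\sum_j\int F_j(\omega)a_j^*(\omega)\D\omega$, and let $a(F)$
be its adjoint. We use $\|a(F)u\|\le\|F\|\|N^{1/2}u\|$,
$\|a^*(F)u\|\le\|F\|\|(N+1)^{1/2}u\|$ and $mN\le\Hf\le2N$ without
comment. They imply
\begin{equation}\label{HN}
H\ge\tfrac m2N-C\lambda^2 .
\end{equation}
By (A3), $\phi(G)\psi_0$ lies in the range of $P_-$. Hence the vector
$u_0=\psi_0+\frac\lambda\Delta\phi(G)\psi_0$ satisfies
$(H-\Delta)u_0=\frac\lambda\Delta\Hf\phi(G)\psi_0+\eta\,\phi(G)^2\psi_0$,
so that
\begin{equation}\label{trial}
\|(H-\Delta)u_0\|\le C\eta,\qquad
\|\one(|H-\Delta|>\sqrt\eta)\,\psi_0\|\le C\sqrt\eta .
\end{equation}
The first lemma shows that $\psi_0$ is essentially the only state of
energy $\Delta$ with few phonons. We write
$\nu(u)=\Delta^{-1/2}\|(N+1)^{1/2}u\|$.

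\begin{lemma}\label{Ell}
Let $\hat H=\Delta P_++\Hf-\I sN+\lambda V$, where $-1\le s\le1$ and
$V=a^*(F)+a(F')$ with $\|F\|,\|F'\|\le C$ and $P_+VP_+=0$. Let
$|z-\Delta|\le m/2$, let $u$ be in the domain of $N$, and put
$f=Q(\hat H-z)u$. Then
\[
\|P_-u\|\le C\big(\|f\|+\nu(u)\big),\qquad
\|QP_+u\|\le C\big(\|f\|+\sqrt\eta\,\nu(u)+\eta\|u\|\big).
\]
\end{lemma}

\begin{proof}
With $u_\pm=P_\pm u$, the lower component of the equation is
\[
zu_-=(\Hf-\I sN)u_-+\lambda P_-Vu-P_-f .
\]
The scalar product with $u_-$ gives
$\|u_-\|^2\le C\nu(u)^2+C(\nu(u)+\|f\|)\|u_-\|$, which is the first
claim. Applying $(N+1)^{-1/2}$ instead, we get
\[
\lambda\|(N+1)^{-1/2}u_-\|\le C\big(\sqrt\eta\,\nu(u)+\eta\|u\|+\|f\|\big).
\]
The upper component reads
$(\Hf-\I sN+\Delta-z)Qu_+=P_+f-\lambda QP_+Vu_-$. On $N\ge1$ the
multiplication operator on the left has real part at least $mN/2$.
Since $\|(N+1)^{-1}Vu_-\|\le C\|(N+1)^{-1/2}u_-\|$, the second claim
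follows.
\end{proof}

\begin{lemma}\label{Exp}
For $b>0$ and $f\in L^2([m,2];\C^n)$,
\[
\|\e^{bN}\e^{-2bH/m}\|\le\exp\big(C\lambda^2\e^{2b}\big),\qquad
\|\e^{-bN}\e^{a(f)}\|=\exp\Big(\frac{\|f\|^2}{2(1-\e^{-2b})}\Big).
\]
\end{lemma}

\begin{proof}
Let $u(s)=\e^{s\min(N,k)}\e^{-2sH/m}\xi$. Then
\[
\frac12\frac{\D}{\D s}\|u\|^2\le-\|N^{1/2}u\|^2
+C\lambda\e^s\|N^{1/2}u\|\|u\|\le C\lambda^2\e^{2s}\|u\|^2 .
\]
We integrate over $[0,b]$ and let $k\to\infty$. For the second claim,
a comparison of expectations in coherent states shows that
$\e^{a^*(f)}\e^{-2bN}\e^{a(f)}$ is $\exp(\|f\|^2/(1-\e^{-2b}))$ times
the conjugate of $\e^{-2bN}$ by the Weyl operator with displacement
$f/(1-\e^{-2b})$.
\end{proof}

\begin{lemma}\label{Cre}
Let $k$ be a scalar function and
$X=\sum_j\int k(\Hf,\omega)F_j(\omega)a_j^*(\omega)\,\D\omega$. Then
\[
\|X\|^2\le\sup_{s\ge0}\,\sum_j\int\frac{s+\omega}{\omega}\,
|k(s+\omega,\omega)|^2\,\|F_j(\omega)\|^2\,\D\omega .
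\]
\end{lemma}

\begin{proof}
Let $u'$ have no vacuum component. Since
$a_j(\omega)\Hf=(\Hf+\omega)a_j(\omega)$,
\[
\langle u',Xu\rangle=\sum_j\int\big\langle a_j(\omega)\Hf^{-1/2}u',\,
(\Hf+\omega)^{1/2}k(\Hf+\omega,\omega)F_j(\omega)u\big\rangle\,\D\omega .
\]
Now use the Schwarz inequality and
$\sum_j\int\omega\|a_j(\omega)\Hf^{-1/2}u'\|^2\D\omega=\|u'\|^2$.
\end{proof}

\section{The reduced resolvent}

In this section we control the boundary values of
\[
\bar R(z)=Q(QHQ-z)^{-1}Q
\]
near $z=\Delta$. The commutator of $H$ with the generator of frequency
translations is $N$ up to a field operator, and Lemma~\ref{Ell} forces
$N$ to be of order $\Delta$ once $\psi_0$ is removed.

Fix a compact interval $J\subset(m,2)$ containing the support of $G$
in its interior, and a real $\mathsf v\in C_0^\infty((m,2))$ equal to
$1$ on $J$. Let $D$ be the second quantization of the skew-adjoint
operator $\mathsf v\partial_\omega+\mathsf v'/2$, and let
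$N_{\mathsf v}$ be that of $\mathsf v$. The unitary group $\e^{tD}$
commutes with $N$ and $Q$. We have $[D,\Hf]=N_{\mathsf v}$, and
$[D,\phi(F)]=\phi(\partial_\omega F)$ for $F\in H^1$ supported in $J$.
Let $\mathcal H_J$ be the subspace in which all phonons have
frequencies in $J$. It reduces $H$, and on it $N_{\mathsf v}=N$. For
$\xi\in\mathcal H_J$ in the domain of $D$ we put
$\|\xi\|_D=\|\xi\|+\|D\xi\|$.

\begin{proposition}\label{LAP}
Let $z,z'$ lie in the half disc $\tIm z>0$, $|z-\Delta|\le m/2$. Then
\begin{align*}
|\langle\xi,\bar R(z)\xi'\rangle|&\le C\|\xi\|_D\|\xi'\|_D,\\
|\langle\xi,(\bar R(z)-\bar R(z'))\xi'\rangle|
&\le C|z-z'|^{\theta/2}\|\xi\|_D\|\xi'\|_D .
\end{align*}
\end{proposition}

\begin{proof}
For $0<s\le1/\Delta$, let $G_s$ be the convolution of $G$ with an
even, compactly supported mollifier of width $s$. It is supported in
$J$. With primes denoting $\omega$-derivatives, (A1) and the Fourier
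transform give
\[
\|G_s'\|\le C,\qquad
\|\partial_sG_s\|+s\|G_s''\|+s\|\partial_sG_s'\|\le Cs^\theta .
\]
We define
\[
H_s=\Delta P_++\Hf+\lambda\phi(G_s)-\I s\big(N+\lambda\phi(G_s')\big).
\]
Let $u=Qu$ and $f=Q(H_s-z)u$. Lemma~\ref{Ell} gives
$\|u\|\le C(\|f\|+\nu(u))$. On the other hand,
\[
-\tIm\langle u,f\rangle\ge s\langle u,(N+\lambda\phi(G_s'))u\rangle
\ge s\Delta\big(\tfrac12\nu(u)^2-C\eta\|u\|^2\big).
\]
As $\eta$ is small, the two inequalities combine to
\begin{equation}\label{quad}
\|u\|^2+\nu(u)^2\le C\Big(\frac{|\langle u,f\rangle|}{s\Delta}+\|f\|^2\Big).
\end{equation}
The same holds for the adjoint. Thus $R_s=Q(QH_sQ-z)^{-1}Q$ exists and
has norm at most $C/(s\Delta)$.

By polarization we may assume $\xi'=\xi$ and $\|\xi\|_D=1$. Put
$F_s(z)=\langle\xi,R_s\xi\rangle$. On $\mathcal H_J$ we have
$\partial_sH_s=-\I[D,H_s]+Y_s$, where
\[
Y_s=\lambda\phi(\partial_sG_s+sG_s'')-\I s\lambda\phi(\partial_sG_s'),
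\qquad\|Y_su\|\le C\Delta s^\theta\nu(u).
\]
The map $t\mapsto\e^{tD}H_s\e^{-tD}(N+1)^{-1}$ is differentiable in
norm. Hence $R_s$ preserves the domain of $D$, and
$[D,R_s]=-R_s[D,H_s]R_s$. Using (\ref{quad}) for $R_s\xi$ and
$R_s^*\xi$, we find
\[
|\partial_sF_s|\le\|R_s\xi\|+\|R_s^*\xi\|
+|\langle R_s^*\xi,Y_sR_s\xi\rangle|\le Cs^{\theta-1}(1+|F_s|).
\]
Since $|F_{1/\Delta}|\le C$, Gronwall's lemma gives $|F_s|\le C$. For
$\tIm z>0$ the limit of $F_s$ as $s\to0$ is
$F_0=\langle\xi,\bar R(z)\xi\rangle$. Thus $|F_0|\le C$ and
$|F_s-F_0|\le Cs^\theta$. Finally,
$|\partial_zF_s|\le\|R_s\xi\|\|R_s^*\xi\|\le C/(s\Delta)$, and the
choice $s=|z-z'|^{1/2}/\Delta$ yields the H\"older estimate.
\end{proof}

\section{Optimal truncation: the metastable state}

The aim of this section is an approximate eigenvector whose error is
the square root of the expected rate.

\begin{proposition}\label{Quasi}
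There are $E=\Delta+\Or(\eta)$, $E\in\R$, and a unit vector
$\psi\in\mathcal H_J$ with $\|\psi-\psi_0\|=o(1)$, such that
$r=(H-E)\psi$ satisfies
\[
\|\psi\|_D\le\Delta^C,\qquad\|r\|_D\le\e^{-S/2+o(\Delta)},\qquad
|\langle\psi,r\rangle|\le\e^{-S+o(\Delta)} .
\]
\end{proposition}

We first shift the nuclear coordinates. Let $g_0=\mu_-\chi_0g$, and
let $\We$ be the Weyl operator with
$\We^*a_j(\omega)\We=a_j(\omega)+\delta_{j1}\lambda g_0(\omega)/\omega$.
Then
\[
\tilde H=\We^*H\We=\Delta P_++V_0+\Hf+\lambda\phi(\tilde G),\qquad
\tilde G_j=G_j+\delta_{j1}g_0,
\]
where $V_0$ is a Hermitian $2\times2$-matrix with
$\|V_0\|\le C\lambda^2$. By (\ref{rankone}), $\tilde G_1=\mu g\Pi$ on
$[\omega_1,1]$.

Next we truncate. Put $\delta=\beta^{-2}$ and $s_1=(1-\delta)\Delta$.
Let $0\le\chi\le1$ be smooth, equal to $1$ below $s_1$ and to $0$
above $s_1+1$. Let $\Theta$ be smooth and non-decreasing, with
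$\Theta(s)=s$ below $s_1+1$, constant above $s_1+2$, and
$\Theta\le s_1+2$. Both are chosen with derivatives bounded
independently of the parameters. Writing $\chi=\chi(\Hf)$, we define
the bounded self-adjoint operator
\[
K=\Delta P_++V_0+\Theta(\Hf)+\lambda\,\chi\,\phi(\tilde G)\,\chi .
\]
Let $\one_>=\one(\Hf\ge\delta\Delta)$ and
$\mathcal R=\one_>(\Theta(\Hf)-\Delta P_-)^{-1}$, so that
$\|\mathcal R\|\le2/(\delta\Delta)$. For all $u$ and $x\in\R$,
\begin{equation}\label{rec}
\one_>u=\mathcal R\Big((K-x)u-(V_0+\Delta-x)u
-\lambda\chi\phi(\tilde G)\chi u\Big).
\end{equation}

\begin{lemma}\label{Gap}
$K$ has a simple eigenvalue $E=\Delta+\Or(\eta)$ at distance at least
$c$ from the rest of its spectrum. A normalized eigenvector
$\tilde\psi$ can be chosen such that
$\|\We\tilde\psi-\psi_0\|=o(1)$. It is supported in $\Hf\le s_1+1$.
\end{lemma}

\begin{proof}
Let $f=(K-\Delta)u$. From (\ref{rec}) we get
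$\|\one_>u\|\le\|f\|+C\beta^2\sqrt\eta\,\|u\|$. Let $\chi_1$ be a
smooth function of $\Hf/(\delta\Delta)$, equal to $1$ on $[0,1]$ and
to $0$ on $[2,\infty)$. By Lemma~\ref{Cre},
$\|[K,\chi_1]\|\le C\beta^2\sqrt\eta$. As $K\chi_1=\tilde H\chi_1$,
the vector $u'=\We\chi_1u$ satisfies
\[
\|(H-\Delta)u'\|\le C\|f\|+o(1)\|u\|,\qquad
\nu(u')\le C(\sqrt\delta+\sqrt\eta)\|u\| .
\]
Lemma~\ref{Ell} and the bound on $\one_>u$ now give
\begin{equation}\label{QW}
\|Q\We u\|\le C\|(K-\Delta)u\|+o(1)\|u\| .
\end{equation}
Therefore the spectral subspace of $K$ for $[\Delta-2c,\Delta+2c]$ has
dimension at most one if $c$ is small.

The operator $K-\tilde H$ vanishes on $\Hf\le\Delta/2$ and is bounded
by $CN$ on the complement. Moreover
$\|\e^N\We^*u_0\|\le\e^{C\lambda^2}$, since $u_0$ has at most one
phonon. With (\ref{trial}) this shows
$\|(K-\Delta)\We^*u_0\|\le C\eta$, so the eigenvalue exists. By
(\ref{QW}), $\We\tilde\psi$ is close to $\psi_0$ after a choice of
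phase. Finally, the subspace $\Hf>s_1+1$ reduces $K$, and $K-E$ is
injective on it by (\ref{rec}).
\end{proof}

We come to the decay of $\tilde\psi$ in the vibrational energy. The
dominant term in (\ref{rec}) is the creation of phonons near the band
edge. Its electronic part is $\Pi$, and on
$\delta\Delta\le\Hf\le s_1+1$ we have
\begin{equation}\label{scalar}
\Pi\mathcal R\Pi=\frac1\Delta\,\mathfrak m\Big(\frac{\Hf}\Delta\Big)\Pi,
\qquad\mathfrak m(x)=\frac qx-\frac{1-q}{1-x}=\frac{q-x}{x(1-x)}\,.
\end{equation}
So the leading part of (\ref{rec}) is a scalar recursion, and we can
adapt a weight to it. Fix $\sigma>0$ and put
\[
\bar{\mathfrak m}=|\mathfrak m|+\delta,\qquad
b(x)=\beta-\ln\big(\mu^2x\,\bar{\mathfrak m}(x)^2\big)-\sigma .
\]
On $[\delta/2,1-\delta/2]$ we have $b=\beta+\Or(\ln\beta)$, and the
Lipschitz constants of $b$ and $\ln\bar{\mathfrak m}$ are at most
$\beta^C$. Let $\varphi(0)=0$, let $2\varphi'(s)=b(s/\Delta)$ for
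$2\delta\le s/\Delta\le1-2\delta$, and let $\varphi'=0$ otherwise. The
weight is $w=\e^{\varphi(\Hf)}$. Since
\[
\int_0^1\ln|\mathfrak m(x)|\,\D x=1+q\ln q+(1-q)\ln(1-q)
=1+\ln\frac\kappa\mu
\]
and $\delta\beta\to0$, dominated convergence gives
\begin{equation}\label{phiinf}
2\varphi(\infty)=\Delta\Big(\beta-2\ln\mu+1-2-2\ln\frac\kappa\mu
-\sigma+o(1)\Big)=S-\sigma\Delta+o(\Delta).
\end{equation}

\begin{lemma}\label{Agmon}
For fixed $\sigma>0$, small $\eta$ and all $u\in\mathcal H$,
\[
\|wu\|\le C_\sigma\beta^4\big(\|w(K-E)u\|+\|u\|\big).
\]
\end{lemma}

\begin{proof}
Let $g_1$ be the restriction of $g$ to $[\omega_1,1]$, regarded as a
function in the first branch, and put
\[
X=\lambda\mu\,\one_>\chi\,w\,a^*(g_1)\,w^{-1}\chi,\qquad
T_1=\mathcal R\Pi X .
\]
Since $w=1$ on $\Hf<\delta\Delta$, (\ref{rec}) gives
\begin{equation}\label{T12}
(1+T_1+T_2)\,wu=(1-\one_>)u+\mathcal Rw(K-E)u,
\end{equation}
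where
\[
T_2=\mathcal Rw\Big(V_0+\Delta-E+\lambda\chi\big(a(\tilde G)
+a^*(\tilde G\,\one_{\omega<\omega_1})\big)\chi\Big)w^{-1}.
\]
Under conjugation with $w$, annihilation of a phonon acquires a factor
at most $1$, and creation of a phonon with $\omega<\omega_1$ acquires
a factor at most $\beta^C\e^{\omega_1\beta/2}$. By Lemma~\ref{Cre} and
(\ref{eta}),
\[
\|T_2\|\le\beta^C\sqrt\eta\,\e^{\omega_1\beta/2}\le\e^{-c\beta}.
\]
For $\delta\Delta\le s\le s_1+1$ and $\omega\le1$ we have
$2\varphi(s)-2\varphi(s-\omega)\le\omega\,b(s/\Delta)+o(1)$. By (A2)
and (\ref{eta}), for $b=\beta+\Or(\ln\beta)$,
\[
\eta\int_{\omega_1}^1\frac{g(\omega)^2}{\omega}\,\e^{b\omega}\,\D\omega
=(1+o(1))\,\eta\,\alpha!\,b^{-\alpha-1}\e^b=(1+o(1))\,\e^{b-\beta}.
\]
Hence Lemma~\ref{Cre} yields
\[
\Big\|\frac1\Delta\,\bar{\mathfrak m}\Big(\frac{\Hf}\Delta\Big)X\Big\|^2
\le(1+o(1))\sup_x\mu^2x\,\bar{\mathfrak m}(x)^2\e^{b(x)-\beta}
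=\e^{-\sigma}+o(1).
\]
It follows that $\|X\|\le\Delta/\delta$ and, by (\ref{scalar}), that
$\|\Pi\mathcal R\Pi X\|\le\e^{-\sigma/4}$. As $X$ commutes with $\Pi$,
we have $T_1^k=\mathcal R\Pi X(\Pi\mathcal R\Pi X)^{k-1}$. The Neumann
series thus gives $\|(1+T_1)^{-1}\|\le C_\sigma\delta^{-2}$. The bound
on $T_2$ allows us to solve (\ref{T12}) for $wu$, which proves the
lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Quasi}]
We take $\psi=\We\tilde\psi$. The map $t\mapsto\e^{tD}K\e^{-tD}$ is
differentiable in norm. Each term of $[D,K]$ is localized in
$\Hf\le\Delta$ and contains at most one factor $N_{\mathsf v}$ and at
most one field operator. The latter changes $w$ by a factor at most
$\e^\beta\le\Delta^2$. Therefore
\[
\|[D,K]\|+\|w[D,K]w^{-1}\|\le\Delta^C .
\]
By Lemma~\ref{Gap} and the Riesz formula, the eigenprojection
$\mathcal P$ of $K$ for $E$ preserves the domain of $D$, and
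$\|[D,\mathcal P]\|\le\Delta^C$. Now $\tilde\psi$ is a bounded
multiple of $\mathcal P\We^*\psi_0$, and
$\|D\We^*\psi_0\|\le C\lambda^2$. So $\tilde\psi\in\mathcal H_J$ and
$\|D\tilde\psi\|\le\Delta^C$. We apply Lemma~\ref{Agmon} first to
$\tilde\psi$ and then, using $(K-E)D\tilde\psi=-[D,K]\tilde\psi$, to
$D\tilde\psi$. The result is
\[
\|w\tilde\psi\|+\|wD\tilde\psi\|\le C_\sigma\Delta^C .
\]

Let $\chi_2$ be a smooth function of $\Hf-s_1$, equal to $1$ on
$[-1,1]$ and supported in $[-2,2]$. By the support property of
$\tilde\psi$,
\[
\tilde r:=(\tilde H-E)\tilde\psi=Z\tilde\psi,\qquad
Z=\lambda\big(\phi(\tilde G)-\chi\phi(\tilde G)\chi\big)\chi_2 .
\]
The operators $Z$ and $[D,Z]$ have norm at most $\Delta^C$. They act
within the subspace $\Hf\ge s_1-3$, on which $w=\e^{\varphi(\infty)}$,
and vanish on its complement. Thus
\[
\|\tilde r\|_D\le C_\sigma\Delta^C\e^{-\varphi(\infty)},\qquad
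|\langle\tilde\psi,\tilde r\rangle|\le C_\sigma\Delta^C\e^{-2\varphi(\infty)} .
\]
Both $\tilde\psi$ and $\tilde r$ have at most $C\Delta$ phonons. On
such vectors $\|D\We u\|\le\|Du\|+C\Delta\|u\|$, because
$\We^*D\We-D$ is a field operator with a form factor of norm
$\Or(\lambda)$. Since $\psi$ and $r=\We\tilde r$ do not depend on
$\sigma$, the claim follows from (\ref{phiinf}).
\end{proof}

\section{The driven two-level system: a path of dominance}

We now prepare the lower bound on $\Gamma$. For a one-phonon function
$f$ and $t\in\C$ let
\[
a_t=\sum_j\int\overline{f_j(\omega)}\,\e^{\I\omega t}a_j(\omega)\,\D\omega,
\qquad
W(t)=\lambda\sum_j\int\overline{f_j(\omega)}\,\e^{\I\omega t}G_j(\omega)\,\D\omega .
\]
Then $[a_t,H]=-\I\partial_ta_t+W(t)$, and this commutes with $a_t$.
Consequently $v(t)=\e^{a_t}\e^{-\I tH}\xi$ solves
\begin{equation}\label{driven}
\I\partial_tv=\big(H+W(t)\big)v
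\end{equation}
for the vectors $\xi$ specified in Section~6. The pulse $f$ thus acts
as a classical drive.

Let us choose $f$. Let $h$ be the probability density on
$[\omega_0,1]$ proportional to
$\chi_0(\omega)(1-\omega)^\alpha\e^{-\beta(1-\omega)}$. By (A3) there
is a real $\mathbf h\in C_0^\infty((m,1);\R^n)$ such that
\[
B(t)=\sum_j\int\mathbf h_j(\omega)G_j(\omega)\,\e^{\I\omega t}\,\D\omega
\]
is not diagonal at $t=0$. We put
\[
\tau=\frac\beta2-\ln\mu,\quad\yc=1-2q+2\I\sqrt{q(1-q)},\quad
\eta_1=\eta^{\frac12-\frac m8},\quad\eta_2=\eta^{\frac12-\frac m4},
\]
so that $|\yc|=1$, and define
\begin{equation}\label{f}
\overline{f_j(\omega)}=\frac\Delta\lambda\,\e^{-\tau\omega}
\Big(\delta_{j1}\frac{\yc\,h(\omega)}{\mu\,g(\omega)}
+\I\eta_2\,\mathbf h_j(\omega)\Big).
\end{equation}
The second term matters only when $A$ is diagonal. Its squared norm is
at most $C\Delta\eta^{-m/2}\e^{-m\beta}=o(\Delta)$. For the first
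term, (A2) and (\ref{eta}) give
$\int h^2g^{-2}\e^{-2\tau\omega}\D\omega=(1+o(1))\mu^2\eta$. Hence
\begin{equation}\label{normf}
\|f\|^2=(1+o(1))\Delta,\qquad\|f\|_\infty\le\Delta^C .
\end{equation}

At distance $\tau$ below the real axis the drive is as large as the
gap. Indeed,
\[
M(t):=P_++\frac{W(t-\I\tau)}\Delta
=P_++\frac{\hat y(t)}\mu A+\I\eta_2B(t),\qquad
\hat y(t)=\yc\int h(\omega)\e^{\I\omega t}\D\omega .
\]
If $h$ is replaced by the full Gamma density on $(-\infty,1]$, then
$\hat y$ becomes
\[
y(t)=\yc\,\e^{\I t}\,(1+\I t/\beta)^{-\alpha-1}.
\]
The part removed by $\chi_0$ is smooth and exponentially small, and
$\hat y(0)=y(0)$. So in any fixed strip $|\tIm t|\le C_0$,
\begin{equation}\label{yhat}
|y(t)|\le C(1+|t|/\beta)^{-2},\qquad
|\hat y(t)-y(t)|\le\e^{-c\beta}\min(|t|,|t|^{-2}).
\end{equation}
By (A1), $B$ is bounded and integrable along horizontal lines in the
strip. With $L=\beta^4$ we conclude that along such lines
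\begin{equation}\label{L1}
\int\|M-P_+\|\,|\D t|\le C\beta,\qquad
\int_{|\tRe t|\ge L/2}\|M-P_+\|\,|\D t|\le C\beta^{-2}.
\end{equation}

The next proposition provides a path along which one mode of $M$
dominates the other, by a margin that is large compared with $\eta_1$.
We put $d=\ln(\mu/\kappa)-1$, so that
\begin{equation}\label{match}
\Delta\,(2\tau+2d+1)=S .
\end{equation}

\begin{proposition}\label{Path}
There is a piecewise smooth path $t(s)$, $0\le s\le s_*\le\beta^C$,
parametrized by arc length and contained in a fixed strip
$|\tIm t|\le C_0$, with the following properties.
\begin{enumerate}
\item[{\rm(a)}] It begins with the segment from $t_--\I$ to $t_-$ and
ends with the segment from $t_+$ to $t_+-\I$, where
$\tRe t_\pm=\pm L+\Or(1)$ and $\tIm t_\pm=-d+o(1)$.
\item[{\rm(b)}] Along the path,
$-\I\dot t\,M(t)=\ell_1\Pi_1+\ell_2\Pi_2+\mathcal E$, with scalars
$\ell_1,\ell_2$ and continuous, piecewise smooth rank one projections
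$\Pi_1$ and $\Pi_2=1-\Pi_1$. We have $\tRe(\ell_1-\ell_2)>0$, and
\[
\mathfrak e:=\|\Pi_1\|\big(\|\mathcal E\|+\eta_1\big)+\|\dot\Pi_1\|/\Delta
\]
satisfies $\mathfrak e=o(\tRe(\ell_1-\ell_2))$ and
$\int_0^{s_*}\mathfrak e\,\D s=o(1)$.
\item[{\rm(c)}] On the first and last segments $\|\Pi_1\|\le C$, and
on the first one $\ell_1=1+o(1)$ and $\ell_2=o(1)$. Moreover,
$\int_1^{s_*}\tRe\ell_1\,\D s\ge-o(1)$.
\end{enumerate}
\end{proposition}

With $p=2q-1$, the eigenvalues of $P_++yA/\mu$ are
$\frac12(1-py\pm\rho(y))$, where
\[
\rho(y)^2=1+2py+y^2=(1-y/\yc)(1-y/\overline{\yc}).
\]
On the closed unit disc we take the branch with $\rho(0)=1$. It has
positive real part except at its zeros. We set
\[
\Lambda(y)=\int_0^y\frac{\rho(y')-1}{y'}\,\D y',\qquad
U(y)=\ln|y|+\tRe\Lambda(y).
\]

\begin{lemma}\label{Disc}
We have $U(\yc)=U(\overline{\yc})=d$, and $U\ge d$ on the unit circle.
On the set $\{|y|<1,\ U\le d\}$ we have $|\arg\rho|\le\frac\pi2-c$.
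\end{lemma}

\begin{proof}
If $q\in\{0,1\}$, then $\Lambda=-y/\yc$ and $U(\yc)=-1=d$. Otherwise
differentiation shows that
\[
\Lambda=\rho-1+p\ln\frac{\rho+y+p}{1+p}-\ln\frac{1+py+\rho}2 .
\]
Since $|\yc+p|=|1+p\yc|=2\sqrt{q(1-q)}$, we obtain
\[
U(\yc)=-1-q\ln q-(1-q)\ln(1-q)=d .
\]
For $y=\e^{\I\vartheta}$ we have $\partial_\vartheta U=-\tIm\rho$ and
$\tIm\rho^2=2\sin\vartheta\,(\cos\vartheta-\tRe\yc)$. So on the upper
half circle $U$ decreases up to $\yc$ and increases afterwards. The
lower half follows by symmetry.

Away from the zeros of $\rho$, the last claim holds by compactness.
Near a simple zero, one factor of $\rho^2$ has argument in
$[-\frac\pi2,\frac\pi2]$, and the argument of the other stays in a
smaller closed subinterval of $(-\frac\pi2,\frac\pi2)$. Near a double
zero, $U-d=-\frac12\tRe\rho^2+\Or(|\rho|^3)$, so $U\le d$ forces
$|\arg\rho|\le\frac\pi3$.
\end{proof}

The natural time scale of the problem is
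$\zeta(t)=\int_0^t\rho(y(t'))\,\D t'$, defined at first for $t$ near
$0$ with $|y(t)|<1$. In a neighborhood of $0$ that does not depend on
$\beta$, $\zeta$ is the power $\frac32$ of a holomorphic coordinate if
$0<q<1$, and the square of such a coordinate if $q\in\{0,1\}$. We
regard $t$ as a function of $\zeta$ on the corresponding covering.

\begin{lemma}\label{Lines}
The function $t(\zeta)$ continues along the rays $\arg\zeta=0$ and
$\arg\zeta=\pi$, and to all points within distance $3\beta^{-7}$ of
them. There $|\tIm t|\le C$ and
$|\rho|\ge c\min(|\zeta|^{1/2},\beta^{-2})$. If in addition
$|\zeta|\ge L$, then $\rho=1+o(1)$ and
$t=\zeta-\I\Lambda(\yc)+o(1)$.
\end{lemma}

\begin{proof}
We have $y'=\I\Omega y$, where
\[
\Omega(t)=1-\frac{\alpha+1}{\beta+\I t},\qquad
\tIm\Omega(t)=\frac{(\alpha+1)\tRe t}{|\beta+\I t|^2}\,.
\]
Thus $1-y/\yc=-\I\Omega(0)t+\Or(t^2)$ with $\Omega(0)>0$. As $t\to0$
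in the closed upper half plane, $\arg\zeta-\arg t-\arg\rho\to0$. The
limit of $\arg\rho$ is negative for $\arg t=0$ and positive for
$\arg t=\pi$. Hence both rays correspond to curves which leave $t=0$
transversally into the upper half plane, and so into $\{|y|<1\}$.

We continue these curves by $\D t/\D\zeta=1/\rho$ for as long as
$|y|<1$ and $|\tIm t|<\beta/2$. Since $\tRe\rho>0$, $\tRe t$ has the
sign of $\zeta$. Moreover,
\begin{equation}\label{dU}
\frac{\D U}{\D\zeta}=\tRe(\I\Omega)=-\tIm\Omega .
\end{equation}
So $U$ decreases strictly from the value $d$ as $|\zeta|$ grows. By
Lemma~\ref{Disc}, $y$ cannot return to the unit circle, and
$|\D t|\le C|\D\tRe t|$. Writing
$(\rho-1)\D t=\D\Lambda/(\I\Omega)$, integrating by parts and using
$|\Omega'|\le C/(\beta^2+|t|^2)$, we get
\[
\zeta=t+\I\Lambda(\yc)-\I\Lambda(y(t))+\Or(1/\beta).
\]
Thus $|\tIm t|\le C$, and the curves exist for all real $\zeta$. For
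$|\zeta|\ge L/2$ we have $y=o(1)$ by (\ref{yhat}), which gives the
asymptotics of $\rho$ and $t$.

For $|\zeta|\le c$, the remaining claims follow from the local form of
$\zeta$. For real $|\zeta|\ge c$, (\ref{dU}) gives
$d-U\ge c\beta^{-2}$. Since $|U-d|\le C|\rho|$ near the zeros of
$\rho$, this implies $|\rho|\ge c\beta^{-2}$. The $t$-derivative of
$\rho^2$ is bounded. So $\rho$ varies by less than a tenth of its
modulus on a disc of radius $c\beta^{-4}$ around such a point of the
curve. On this disc $\zeta$ is univalent, and its image contains a
disc of radius $c\beta^{-6}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Path}]
Let $\delta_1=\beta^{-7}$. The left part of the path is the image
under $t(\zeta)$ of the segment from $-L-2\I\delta_1$ to
$\delta_1\e^{3\pi\I/2}$, which runs next to the ray $\arg\zeta=\pi$.
The right part is the image of the segment from
$\delta_1\e^{-\pi\I/2}$ to $L-2\I\delta_1$, which runs next to the ray
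$\arg\zeta=0$. We call the outer end points $t_\mp$ and attach the
vertical segments. Then (a) holds by Lemma~\ref{Lines}. We put
$\tilde\rho=\rho$ on the left and $\tilde\rho=-\rho$ on the right,
including the vertical segments. Since $\rho\,\D t=\D\zeta$,
\begin{equation}\label{diss}
\tIm(\tilde\rho\,\dot t\,)\ge\beta^{-C}
\end{equation}
on these pieces, and their length is at most $\beta^C$.

If $0<q<1$, we join the two parts by the image of the polygon with
vertices $\delta_1\e^{3\pi\I/2}$, $\delta_1\e^{2\pi\I}$ and
$\delta_1\e^{5\pi\I/2}$, along which $\tIm\zeta$ increases. An
increase of $\arg\zeta$ by $3\pi$ leads back to the same $t$ and
reverses the sign of $\rho$. So we arrive at the initial point of the
right part, $\tilde\rho$ extends continuously, and (\ref{diss})
persists.

On all pieces defined so far, let $\Pi_{1,2}$ be the eigenprojections
of $P_++y(t)A/\mu$ for the eigenvalues $\frac12(1-py\pm\tilde\rho)$,
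and let
\[
\ell_{1,2}=-\tfrac\I2\,\dot t\,(1-py\pm\tilde\rho).
\]
Then $\tRe(\ell_1-\ell_2)\ge\beta^{-C}$ by (\ref{diss}), and
$\|\Pi_1\|+\|\dot\Pi_1\|\le C|\rho|^{-3}\le\beta^C$. By (\ref{yhat})
and (\ref{eta}), $\mathfrak e\le\e^{-c\beta}$. This proves (b) on
these pieces.

If $q\in\{0,1\}$, we write $\zeta=-\I x^2/2$ with a local coordinate
$x=\sqrt{\Omega(0)}\,t+\Or(t^2)$. We join the two parts by the curve
on which $x$ is real and $|x|\le\sqrt{2\delta_1}$. On it
$\dot t=1+o(1)$ and $-\I\rho\,\dot t=-x(1+o(1))$. In the present case
$P_++yA/\mu$ equals $\rho P_+$ plus a bounded multiple of the
identity. Using (\ref{yhat}), we find that up to such a multiple
\[
-\I\dot t\,M(t)=-xP_++\eta_2\Big(1-\frac{x^2}{2\delta_1}\Big)B(0)
+\mathcal E,\qquad\mathcal E=o(|x|+\eta_2).
\]
The explicit matrix is Hermitian. Since $B(0)$ is not diagonal, its
eigenvalues differ by at least $c(|x|+\eta_2)$. We let $\Pi_1$ be the
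eigenprojection for the larger one, and we include the multiple of the
identity in $\ell_{1,2}$. Then $\Pi_1=P_+$ at the left end and
$\Pi_1=P_-$ at the right end, in agreement with the adjacent pieces.
Furthermore $\|\Pi_1\|=1$ and
$\|\dot\Pi_1\|/\Delta\le C\eta/\eta_2=o(\eta_2)$. Since
$\eta_1=o(\eta_2)$ and the piece has length $o(1)$, (b) holds here
too.

On the vertical segments $y=o(1)$. This gives the first assertions of
(c), and $\ell_1=o(1)$ on the last segment. Thus
\[
\int_1^{s_*}\tRe\ell_1\,\D s\ge\frac12\tIm(t_+-t_-)
-\frac p2\tIm\int_{t_-}^{t_+}y\,\D t-o(1),
\]
where we dropped the contribution of $\tilde\rho$, which is positive
by (\ref{diss}). The first term is $o(1)$ by (a). In the second we
write $y\,\D t=\D y/(\I\Omega)$ and integrate by parts along a
straight line, which shows that it is $o(1)$ as well.
\end{proof}

\section{Emission of coherent pulses}

Let $p_0(t)=\langle\psi_0,\e^{-\I tH}\psi_0\rangle$. We bound the
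total time that the system can spend in the excited state.

\begin{proposition}\label{Sojourn}
The set $\{t\ge0:|p_0(t)|\ge\frac12\}$ has Lebesgue measure at most
$\e^{S+o(\Delta)}$.
\end{proposition}

We begin by justifying (\ref{driven}). Let $\mathcal D$ be the space
of vectors for which all the norms $\|\e^{bN}\xi\|$ are finite. By
Lemma~\ref{Exp} and the identity
\begin{equation}\label{comm}
\e^{b'N}\e^{a_t}\e^{-bN}=\e^{-(b-b')N}\exp(\e^{-b}a_t),
\end{equation}
$\e^{a_t}$ acts continuously on $\mathcal D$. If $\xi$ has bounded
energy, then Lemma~\ref{Exp} shows that $\e^{-\I tH}\xi$ is an entire
function with values in $\mathcal D$. For $\xi=\psi_0$ and real $t$ it
is a smooth function with values in $\mathcal D$, because the
$k^{\rm th}$ term of the Dyson series has at most $k$ phonons and norm
at most $(C\lambda|t|)^k/\sqrt{k!}$. In both cases the computation
leading to (\ref{driven}) is valid, for any $f$.

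Fix $\chi_3\in C_0^\infty((-2,2))$ with $0\le\chi_3\le1$ and
$\chi_3=1$ on $[-1,1]$, and put
\[
\xi_T=\e^{-\I TH}\chi_3\big(\beta(H-\Delta)\big)\psi_0,\qquad
v_T(t)=\e^{a_t}\e^{-\I tH}\xi_T .
\]
The parameter $T$ is the time at which the pulse is emitted. We write
$T'=T+\tRe t_-$ and call $T$ {\em admissible} if
\[
T'\ge\e^{S/2}\qquad\mbox{and}\qquad|p_0(T')|\ge\tfrac12 .
\]
The first step is to show that, for admissible $T$, the solution $v_T$
has a component with energy $\Delta$ and few phonons at the beginning
of the path.

\begin{lemma}\label{Start}
Let $T$ be admissible and let $t$ lie on the first segment of the
path. Put $\tau'=\tau-\tIm t$ and $v=\e^{\tau'\Delta}v_T(t-\I\tau)$.
Then, for some $k_0=o(\Delta)$,
\[
\e^{-o(\Delta)}\le\|\one(N\le k_0)\,v\|\le\|v\|\le\e^{o(\Delta)} .
\]
\end{lemma}

\begin{proof}
With $a=a_{t-\I\tau}$ we have $v=\e^a\xi$, where
\[
\xi=\e^{-\I T'H}\e^{-\tau'(H-\Delta)}\chi_3\big(\beta(H-\Delta)\big)\psi_0
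=\int_\R\gamma(x)\,\e^{-\I(T'+x)H}\psi_0\,\D x .
\]
Since $0\le\tau'\le\beta$, the Fourier transform $\gamma$ satisfies
$|\gamma(x)|\le C_l\beta^{-1}(1+|x|/\beta)^{-l}$ for every $l$. By
(\ref{trial}), $\langle\psi_0,\xi\rangle=p_0(T')+o(1)$.

Let $|z|\le4$ and $X\in\R$. The function
$x\mapsto\exp(za_{t-\I\tau+x})\,\e^{-\I(X+x)H}\psi_0$ solves
(\ref{driven}) with the drive $zW(t-\I\tau+x)$. At $x=-X$ it equals
$\psi_0$, because $\psi_0$ has no phonons. By (\ref{L1}),
\[
\|\e^{za}\e^{-\I XH}\psi_0\|\le
\begin{cases}\exp(C\Delta\beta^{-2})&\mbox{if }X\ge0,\\
\exp(C\Delta\beta)&\mbox{if }X<0.\end{cases}
\]
In the integral for $\xi$, the second case has total weight at most
$C_l(\beta\e^{-S/2})^{l-1}$. Since $S\ge\beta\Delta/2$, it is
negligible for a large fixed $l$. Therefore
\begin{equation}\label{gen}
\|\e^{za}\xi\|\le\exp(C\Delta\beta^{-2})\qquad\mbox{for }|z|\le4 .
\end{equation}
For $z=1$ this is the upper bound.

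For the lower bound we expand $\xi=\e^{-a}v$. By (\ref{gen}) and
Cauchy's estimate, $\|a^kv\|/k!\le3^{-k}\exp(C\Delta\beta^{-2})$. So
the terms with $k>k_0$ contribute $o(1)$ if $k_0$ is a suitable
multiple of $\Delta\beta^{-2}$. By (\ref{normf}), the form factor of
$a$ has squared norm at most $C\e^\beta\Delta$. Hence
\[
\frac14\le\sum_{k\le k_0}\frac{|\langle\psi_0,a^kv\rangle|}{k!}
\le\|\one(N\le k_0)v\|\sum_{k\le k_0}
\frac{(C\e^\beta\Delta)^{k/2}}{\sqrt{k!}}\,.
\]
The last sum is at most
$(k_0+1)(C\e^\beta\Delta/k_0)^{k_0/2}=\e^{\Or(\Delta/\beta)}$.
\end{proof}

The second step is to carry this information along the path. We write
its end point, shifted by $-\I\tau$, as
\[
t_+-\I-\I\tau=x_1-\I\tau_1,\qquad\tau_1=\tau+d+1+o(1).
\]

\begin{lemma}\label{Transport}
If $T$ is admissible, then
$\|v_T(x_1-\I\tau_1)\|\ge\e^{-\Delta(\tau+d+o(1))}$.
\end{lemma}

\begin{proof}
Along the path $t=t(s)$ we use the interaction picture
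\[
u(s)=\e^{(\I t-C_0)\Hf}\,v_T(t-\I\tau).
\]
The first factor is a contraction, and its modulus is at least
$\e^{-4C_0N}$. By Lemma~\ref{Start},
\begin{equation}\label{first}
\|u(s)\|=\e^{-\Delta(\tau+d+1-s+o(1))}\qquad\mbox{for }0\le s\le1 .
\end{equation}
Equation (\ref{driven}) becomes
\[
\dot u=-\I\dot t\,\big(\Delta M(t)+\lambda\phi_t\big)u,\qquad
\phi_t=\e^{(\I t-C_0)\Hf}\phi(G)\,\e^{-(\I t-C_0)\Hf}.
\]
Since $|\tIm t|\le C_0$, we have
$\|\phi_tu\|\le C\|(N+1)^{1/2}u\|$.

We claim that the field is a small perturbation along the whole path,
in the sense that
\begin{equation}\label{small}
\lambda\|\phi_tu\|\le\eta_1\Delta\|u\| .
\end{equation}
Take $b=\beta/2$. By (\ref{comm}), Lemma~\ref{Exp} and (\ref{eta}),
\[
\|\e^N\e^{a_{t-\I\tau}}\e^{-bN}\|\le\e^{C\Delta},\qquad
\|\e^{bN}\e^{-2bH/m}\|\le\exp(\Delta\beta^C).
\]
As $\xi_T$ has energy at most $2\Delta$, it follows that
$\|\e^Nu\|\le\exp(\Delta\beta^{C_1})$ for some $C_1$. We enlarge $C_1$
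so that $\beta+s_*\le\beta^{C_1-1}$. As long as
$\|u\|\ge\exp(-\Delta\beta^{C_1})$, Jensen's inequality gives
\[
\frac{\langle u,Nu\rangle}{\|u\|^2}\le\ln\frac{\|\e^Nu\|}{\|u\|}
\le2\Delta\beta^{C_1}.
\]
This implies (\ref{small}), because $\sqrt\eta\,\beta^C\le\eta_1$. It
also implies $\|\dot u\|\le C\Delta\|u\|$, and so, with (\ref{first}),
$\|u\|\ge\exp(-C\Delta\beta^{C_1-1})$. By continuity the assumed lower
bound never fails, and (\ref{small}) is proved.

Now let $u_l=\Pi_lu$ for $l=1,2$. Since $\|\Pi_2\|=\|\Pi_1\|$,
Proposition~\ref{Path}(b) and (\ref{small}) give
\begin{equation}\label{cone}
\|\dot u_l-\Delta\ell_lu_l\|\le\Delta\,\mathfrak e\,\big(\|u_1\|+\|u_2\|\big).
\end{equation}
Suppose that $\|u_2\|>\|u_1\|$ on all of $[0,1]$. Then (\ref{cone})
and Proposition~\ref{Path}(c) show that $\|u\|$ grows at most by a
factor $\e^{o(\Delta)}$ on this interval. That contradicts
(\ref{first}). So $\|u_2\|\le\|u_1\|$ at some point of $[0,1]$.
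Wherever the two norms are equal, (\ref{cone}) gives
\[
\frac{\D}{\D s}\ln\frac{\|u_2\|}{\|u_1\|}
\le\Delta\big(4\mathfrak e-\tRe(\ell_1-\ell_2)\big)<0 .
\]
Hence $\|u_2\|\le\|u_1\|$ on $[1,s_*]$, and there
$\frac{\D}{\D s}\ln\|u_1\|\ge\Delta(\tRe\ell_1-2\mathfrak e)$. By
Proposition~\ref{Path}(b) and (c),
$\|u(s_*)\|\ge\e^{-o(\Delta)}\|u(1)\|$. The claim follows from
(\ref{first}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Sojourn}]
Let $T$ be admissible. By (\ref{driven}) and (\ref{L1}), the norm of
$v_T(x-\I\tau_1)$ changes at most by a factor $\e^{o(\Delta)}$ for
$x\ge x_1$. Now let $x\to\infty$ with all parameters fixed. Then
$\|v_T(x)\|$ stays bounded, since $W$ is integrable on $\R$. Also
$W\to0$ uniformly on the segment from $x$ to $x-\I\tau_1$. As $H$ is
bounded below, Duhamel's formula on this segment shows that
$v_T(x-\I\tau_1)-\e^{-\tau_1H}v_T(x)\to0$. With $x=X-T$,
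Lemma~\ref{Transport} therefore yields
\begin{equation}\label{liminf}
\liminf_{X\to\infty}\big\|\e^{-\tau_1H}\e^{a_{X-T}}\xi_X\big\|
\ge\e^{-\Delta(\tau+d+o(1))}.
\end{equation}

For $a=a_{X-T}$ we write $\e^a=1+\int_0^1\e^{za}\,\D z\;a$. The first
term contributes at most $C\e^{-\tau_1\Delta}$ to (\ref{liminf}),
which is negligible because $\tau_1=\tau+d+1+o(1)$. For the second
term we use Lemma~\ref{Exp} with $\e^{2b}=\beta$, so that
$2b/m\le\tau_1$. Together with (\ref{HN}) and (\ref{normf}) it gives,
for $0\le z\le1$,
\[
\|\e^{-\tau_1H}\e^{za}\|\le\|\e^{-\tau_1H}\e^{bN}\|\,\|\e^{-bN}\e^{za}\|
\le\exp\Big(C\lambda^2\beta+\frac{\|f\|^2}{2(1-1/\beta)}\Big)
=\e^{\Delta/2+o(\Delta)}.
\]
By (\ref{match}) we conclude that, for every admissible $T$,
\[
\liminf_{X\to\infty}\|a_{X-T}\,\xi_X\|^2
\ge\e^{-\Delta(2\tau+2d+1+o(1))}=\e^{-S-o(\Delta)} .
\]
On the other hand, Plancherel's theorem, (\ref{normf}) and (\ref{HN})
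give for every $X$
\[
\int_\R\|a_{X-T}\,\xi_X\|^2\,\D T\le2\pi\|f\|_\infty^2\,
\langle\xi_X,N\xi_X\rangle\le\Delta^C .
\]
By Fatou's lemma, the admissible $T$ form a set of measure at most
$\e^{S+o(\Delta)}$. The condition $T'\ge\e^{S/2}$ has excluded only an
interval of length $\e^{S/2}$.
\end{proof}

\section{The exponential decay law}

It remains to combine the two bounds. We first show that the spectral
measure of $\psi$ is a Lorentzian down to a scale much finer than
$\e^{-S}$. Proposition~\ref{Sojourn} then shows that its width is not
below that scale.

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $\psi$, $E$ and $r$ be as in Proposition~\ref{Quasi}. By
Proposition~\ref{LAP} we can define real numbers $E_*$ and $\Gamma$
through
\[
z_*=E_*-\tfrac\I2\Gamma:=E+\langle\psi,r\rangle
-\langle r,\bar R(E+\I0)r\rangle .
\]
Since $\langle\psi,r\rangle$ is real,
\begin{equation}\label{upper}
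0\le\Gamma\le\e^{-S+o(\Delta)},\qquad|E_*-E|\le\e^{-S+o(\Delta)} .
\end{equation}

For non-real $z$ let $\Psi_z=\psi-\bar R(z)(H-z)\psi$. This is the
solution of $Q(H-z)\Psi_z=0$ with
$\langle\psi_0,\Psi_z\rangle=\langle\psi_0,\psi\rangle\ne0$. The Schur
complement formula therefore reads
\begin{equation}\label{Schur}
(H-z)^{-1}=\bar R(z)+\frac{|\Psi_z\rangle\langle\Psi_{\bar z}|}{F(z)},
\qquad F(z)=\langle\psi,(H-z)\Psi_z\rangle .
\end{equation}
Let $\tIm z>0$ and $|z-E|\le\e^{-2S/3}$. We insert
$(H-z)\psi=r+(E-z)\psi$ and use Propositions~\ref{LAP} and
\ref{Quasi}. This shows that $\langle\psi,\Psi_z\rangle$ and
$\langle\Psi_{\bar z},\psi\rangle$ are $1+\Or(\e^{-S/3})$, that
$|\langle\psi,\bar R(z)\psi\rangle|\le\Delta^C$, and that
\begin{align*}
F(z)&=E-z+\langle\psi,r\rangle-\langle r,\bar R(z)r\rangle
+\Or\big(\e^{-7S/6+o(\Delta)}\big)\\
&=z_*-z+\Or\big(\e^{-(1+\theta/4)S}\big).
\end{align*}
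Put $\gamma_0=\e^{-(1+\theta/8)S}$ and suppose that
\begin{equation}\label{gamma}
0<\gamma\le\gamma_0\le\gamma+\Gamma .
\end{equation}
Let $I$ be the interval $|x-E|\le\frac12\e^{-2S/3}$. For
$z=x+\I\gamma$ with $x\in I$ we have $|z_*-z|\ge\gamma_0/2$, and
(\ref{Schur}) gives
\[
\langle\psi,(H-z)^{-1}\psi\rangle=\frac{1+\Or(\e^{-\theta S/8})}{z_*-z}\,.
\]
Both $\frac1\pi\tIm\langle\psi,(H-z)^{-1}\psi\rangle$ and
$\frac1\pi\tIm(z_*-z)^{-1}$ are probability densities in $x\in\R$.
Their $L^1$-distance on $I$ is $\Or(S\e^{-\theta S/8})$. By
(\ref{upper}) the second one has mass $\Or(\e^{-S/4})$ outside $I$. So
their distance in $L^1(\R)$ is also $\Or(S\e^{-\theta S/8})$. Taking
Fourier transforms, we obtain for all $t\ge0$
\begin{equation}\label{almost}
\e^{-\gamma t}\,\big|\langle\psi,\e^{-\I tH}\psi\rangle-\e^{-\I z_*t}\big|
\le CS\e^{-\theta S/8}.
\end{equation}

The choice $\gamma=\gamma_0$ always satisfies (\ref{gamma}). Since
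$\|\psi-\psi_0\|=o(1)$, (\ref{almost}) then shows that
$|p_0(t)|\ge\e^{-1/2}-o(1)>\frac12$ for
$0\le t\le1/(\gamma_0+\Gamma)$. By Proposition~\ref{Sojourn},
\[
\gamma_0+\Gamma\ge\e^{-S-o(\Delta)} .
\]
The term $\gamma_0$ is negligible here, and together with
(\ref{upper}) we obtain (\ref{rate}). In particular
$\Gamma\ge\gamma_0$. Thus (\ref{gamma}) holds for all
$0<\gamma\le\gamma_0$, and letting $\gamma\to0$ in (\ref{almost})
proves (\ref{law}).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Pop}]
Let $u=\one(|H-\Delta|\le\sqrt\eta)\,\e^{-\I tH}\psi_0$. Then
$\|(H-\Delta)u\|\le\sqrt\eta$, and $\nu(u)\le C$ by (\ref{HN}).
Lemma~\ref{Ell} gives $\|QP_+u\|\le C\sqrt\eta$. By (\ref{trial}) the
same bound holds with $\e^{-\I tH}\psi_0$ in place of $u$. Hence
\[
\|P_+\e^{-\I tH}\psi_0\|^2=|p_0(t)|^2+\Or(\eta)
\]
uniformly in $t$. By Theorem~\ref{Main},
$|p_0(t)|^2=\e^{-\Gamma t}+o(1)$ uniformly in $t\ge0$.
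\end{proof}

\end{document}
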